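\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{GZ}{Theorem (Gilmer--Zhong)}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the Gluck Twist and the Homflypt Skein Module of $S^1\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a commutative ring in which $x$, $v$, $s$ and $s-s^{-1}$ are units. We give a short proof of the theorem of P.~Gilmer and J.~Zhong on the Homflypt skein module of $S^1\times S^2$, in the following stronger form. The empty link generates a free direct summand, and each element of the quotient is annihilated by a product of elements $s^{2m}-v^2$. The first assertion is proved by taking a trace. The second is proved by computing the eigenvalues of the Gluck twist in three ways. The only skein module we need to know in advance is that of a ball.
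\end{abstract}

\maketitle

\section{Introduction}

The Homflypt skein module of $S^1\times S^2$ was determined up to torsion by P.~Gilmer and J.~Zhong \cite{GZ1}, after J.~Hoste and J.~Przytycki \cite{HP} had treated the Kauffman bracket. We show that their theorem follows from two elementary constructions with the spheres $\{t\}\times S^2$: rotating them, and cutting along one of them.

Throughout, $k$ is a commutative ring with units $x$, $v$, $s$ such that $z=s-s^{-1}$ is also a unit. All links and tangles are framed and oriented.

\begin{Def}
{\bf Skein modules}. For an oriented $3$-manifold $M$, the $k$-module $S(M)$ has as generators the isotopy classes of links in $M$, among them the empty link $\phi$. Its relations are
\begin{gather}
x^{-1}L_+-xL_-=zL_0, \tag{1.1}\\
L\text{ with a positive twist in its framing}=xv^{-1}L, \tag{1.2}\\
L\sqcup O=z^{-1}(v^{-1}-v)L. \tag{1.3}
\end{gather}
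Here $L_+$, $L_-$, $L_0$ differ only in a ball, where they show a positive crossing, a negative crossing and the oriented smoothing, and $O$ is a zero-framed unknot in a ball missing $L$. Given a finite set $X$ of framed input and output points in $\partial M$, the module $S(M,X)$ is defined in the same way from tangles with boundary $X$.
\end{Def}

Write $\Sk=S(S^1\times S^2)$, and let $\langle\phi\rangle$ be the span of $\phi$ in $\Sk$. The result to be proved consists of Theorems 2 and 3 of \cite{GZ1}.

\begin{GZ}
Suppose $k$ is a subring of the field of rational functions in $x,v,s$. Then $\langle\phi\rangle$ is free on $\phi$. If $s^{2n}-1$ is a unit for every $n>0$, then:

(i) $\Sk/\langle\phi\rangle$ is torsion;

(ii) if every $s^{2m}-v^2$, $m\in\mathbb Z$, is a unit, $\Sk$ is the direct sum of $\langle\phi\rangle$ and a torsion module;

(iii) if every $s^{2m}-v^4$ is a unit as well, $\Sk=\langle\phi\rangle$.
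\end{GZ}

We deduce it from two statements which hold for every $k$. The first is proved in section 3 and the second in section 4.

\begin{Thm}
Each element of $\Sk/\langle\phi\rangle$ is annihilated by a finite product of elements of the form $s^{2m}-v^2$, $m\in\mathbb Z$.
\end{Thm}

\begin{Thm}
There is a $k$-linear map $\tau:\Sk\to k$ with $\tau(\phi)=1$.
\end{Thm}

Theorem 2 shows that $\langle\phi\rangle$ is free on $\phi$ and has the complement $\ker\tau\cong\Sk/\langle\phi\rangle$. Applying Theorem 1 to this complement, we obtain:

\begin{Cor}
For every $k$, the module $\langle\phi\rangle$ is free on $\phi$, and $\Sk=\langle\phi\rangle\oplus\ker\tau$.

(a) If $k$ is a domain in which every $s^{2m}-v^2$ is nonzero, then $\ker\tau$ is torsion.

(b) If every $s^{2m}-v^2$ is a unit, then $\Sk=\langle\phi\rangle$.
\end{Cor}

This contains the whole Gilmer--Zhong theorem, since (a) gives (i) and (ii), and (b) gives (iii). Neither $s^{2n}-1$ for $n>1$ nor $s^{2m}-v^4$ has to be inverted.

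The proof in \cite{GZ1} starts from the skein module of the solid torus. It constructs a Young idempotent basis for a relative version of that module, computes handle slides in this basis, and obtains the freeness of $\langle\phi\rangle$ from Y.~Yokota's $SU(N)$ invariants at infinitely many roots of unity. M.~Lavrov and D.~Rutherford \cite{LR} used Legendrian links to show that the resulting link invariant is a Laurent polynomial. I.~Diamantis \cite{D} has given a different argument for the splitting into a free part and a torsion part. It uses Hecke algebras of type B, two bases for the skein module of the solid torus, and an infinite system of band move equations. Our proof does not pass through the solid torus, so the auxiliary basis theorem \cite[Theorem 1]{GZ1} is neither used nor reproved. It needs no idempotents and no invariants of $3$-manifolds.

Several of the ingredients have earlier sources. Reducing the number of strings by the crossing changes of Lemma 3.2 is the method of \cite[Lemma 5.2]{GZ1}; see also \cite{GZ2}. The action of the Gluck twist on the Kauffman bracket skein module was studied, for another purpose, by P.~Aceto, C.~Bregman, C.~Davis, J.~Park and A.~Ray \cite[Appendix A]{ABDPR}. J.~Przytycki and T.~Tsukamoto \cite[6.1]{PT} noted that eigenvalues of a twist can produce torsion in the presence of an essential sphere. The map $\tau$ is the Homflypt version of a trace considered for the Kauffman bracket by Gilmer \cite[\S4]{G1}, \cite[\S3]{G2} and by L.~Rozansky \cite{R}. What appears to be new is the comparison of three computations of the Gluck twist which proves Theorem 1.

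{\em Remark.} Gilmer and Zhong left open whether their torsion modules are nonzero. By (b), the one in (ii) vanishes. The one in (i) need not. Take $k=\mathbb Q(s)[x^{\pm1},v^{\pm1}]$, and let $x$ and $v$ both act on $\mathbb Q(s)$ as $s^{-1}$. Send each link homologous to $S^1\times\{\text{point}\}$ to $1\in\mathbb Q(s)$, and all other links to $0$. This respects (1.1)--(1.3), so $\Sk/\langle\phi\rangle\ne0$. The same map, for $k=\mathbb Q(s)$ and $x=v=s^{-1}$, shows that (i) cannot be extended to all domains.

\section{Preliminaries for full twists}

\subsection{The skein module of a ball}

We quote one result of skein theory, due to V.~Turaev \cite[Theorems 5.1 and 5.2.3]{T} and independently to H.~Morton and P.~Traczyk.

\begin{Prop}
The module $S(B^3,X)$ is free of rank $n!$ if $X$ has $n$ inputs and $n$ outputs, and is zero if the two numbers differ. The module $S(B^3)$ is free on $\phi$.
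\end{Prop}

\noindent It is stated over an arbitrary commutative ring, with $x=1$, in \cite[Theorem 1.2]{B}. Multiplying each diagram by $x^{\text{writhe}}$ converts our relations to the ones used there.

\subsection{Types}

The following notion lets us speak of eigenvalues, up to even powers of $s$, over any ring.

\begin{Def}
{\bf Type}. Let $c$ be a unit of $k$. An element $a$ of a $k$-algebra {\em has type $c$} if $\prod_i(a-cs^{2m_i})=0$ for some finite list of integers $m_i$, repetitions allowed.
\end{Def}

An element may have several types. An endomorphism of type $c$ still has type $c$ on any invariant submodule or quotient module.

\begin{Lem}
If $a$ and $b$ commute and have types $c$ and $d$, then $ab$ has type $cd$. If $a$ is invertible and has type $c$, then $a^{-1}$ has type $c^{-1}$.
\end{Lem}

\begin{proof}
Let $\prod_i(a-c_i)=0=\prod_j(b-d_j)$, with $c_i\in cs^{2\mathbb Z}$ and $d_j\in ds^{2\mathbb Z}$. In the commutative ring $k[a,b]$ we have
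$$\prod_j(ab-c_id_j)\equiv\prod_jc_i(b-d_j)=0 \pmod{a-c_i}.$$
Taking the product over $i$ gives $\prod_{i,j}(ab-c_id_j)=0$. For the inverse, use $a^{-1}-c_i^{-1}=-a^{-1}c_i^{-1}(a-c_i)$.
\end{proof}

\subsection{The full twist}

Let $H_n$ be the skein module of $[0,1]\times D^2$ with $n$ inputs at one end and $n$ outputs at the other. It is an algebra under stacking. Reversing all strings changes no crossing signs, so it does not matter which end carries the inputs.

Let $\theta_n\in H_n$ be the right-handed full twist of $n$ framed strings, obtained by turning the disc through one revolution. Its diagram is the full twist braid, in which each string passes once under each of the others, together with a positive curl on every string. We set $\theta_0=1$.

The eigenvalues of $\theta_n$ are well known \cite{AM}. We prove the little we need directly, by the standard commutator argument for Jucys--Murphy elements (compare \cite{OV}).

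\begin{Lem}
$\theta_n$ has type $x^{n^2}v^{-n}$.
\end{Lem}

\begin{proof}
Let $\sigma_i$ be the positive braid generators, and put $T_i=x^{-1}\sigma_i$. By (1.1), $T_i-T_i^{-1}=z$. Thus $(T_i-s)(T_i+s^{-1})=0$, and so $(T_i^2-s^2)(T_i^2-s^{-2})=0$.

Put $J_1=1$ and $J_{i+1}=T_iJ_iT_i$. Then $x^{2(i-1)}J_i$ is the braid in which the $i$th string goes once around the preceding ones. These braids commute, and their product is the full twist braid. Removing the $n$ curls by (1.2), we get
$$\theta_n=(xv^{-1})^nx^{n(n-1)}J_1\cdots J_n=x^{n^2}v^{-n}J_1\cdots J_n.$$
By Lemma 2.2 it is enough to show that each $J_i$ has type $1$. This is clear for $J_1$.

Write $a=J_i$, $T=T_i$ and $b=J_{i+1}=TaT$. Suppose $f(a)=0$, where $f(y)=\prod_j(y-s^{2m_j})$. The element $Tb-aT=(T-T^{-1})b=zb$ commutes with $a$. Hence $u=Ta-aT$ satisfies
$$ub-au=(Tb-aT)a-a(Tb-aT)=0.$$
It follows that $uf(b)=f(a)u=0$. Since $Tu=T^2a-b$, this gives $T^2f(b)=f(b)\,ba^{-1}$. Therefore
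$$0=(T^2-s^2)(T^2-s^{-2})f(b)=f(b)(ba^{-1}-s^2)(ba^{-1}-s^{-2}).$$
In the commutative ring $k[a^{\pm1},b]$, the factor $ba^{-1}-s^{\pm2}$ divides $f(s^{\mp2}b)-f(a)=f(s^{\mp2}b)$. So $f(b)f(s^{-2}b)f(s^2b)=0$, and $b$ has type $1$.
\end{proof}

\section{Proof of Theorem 1}

Let $S^1=\mathbb R/\mathbb Z$ and $\Sigma_t=\{t\}\times S^2$. Let $F_{p,q}\subset\Sk$ be spanned by the links which meet some $\Sigma_t$ transversely, $p$ times in the positive direction and $q$ times in the negative direction. It is zero if $p$ or $q$ is negative. By Sard's theorem, each link belongs to some $F_{p,q}$.

A link which misses a sphere $\Sigma_t$ can be made to miss a circle $S^1\times\{\text{point}\}$ too, and then it lies in a ball. A string which crosses $\Sigma_t$ can be bent into a zigzag which crosses it three times. These two remarks give
\begin{equation}
F_{0,0}=\langle\phi\rangle,\qquad F_{p,q}\subset F_{p+1,q+1}\quad\text{if }p+q>0. \tag{3.1}
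\end{equation}

\subsection{The Gluck twist}

Let $\rho_t$ be the rotation of $S^2$ through the angle $2\pi t$ about the polar axis. The {\em Gluck twist} is the diffeomorphism $(t,w)\mapsto(t,\rho_tw)$ of $S^1\times S^2$. It preserves orientation, so it induces an automorphism $G$ of $\Sk$. It also preserves the coordinate $t$, so $G(F_{p,q})=F_{p,q}$.

Let $L$ be one of the links spanning $F_{p,q}$, and divide its $p+q$ intersection points into two groups in any way. After an isotopy, $L$ meets a collar $[0,\varepsilon]\times S^2$ in $p+q$ straight strings with constant framing, the first group over the northern hemisphere and the second over the southern. Up to isotopy, the Gluck twist performs its entire rotation within this collar and is the identity elsewhere. Seen from outside the sphere, the two hemispheres turn in opposite senses. So, for the appropriate choice of the sense of $\rho_t$, we have for all $j\ge0$:

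\begin{itemize}
\item[$(*)$] $G^jL$ is obtained from $L$ by putting $j$ right-handed full twists into the northern strings and $j$ left-handed full twists into the southern strings.
\end{itemize}

\noindent The point is that $G$ does not depend on how the strings are divided. Put
$$c_{p,q}=x^{p^2-q^2}v^{q-p}.$$

\begin{Lem}
$G$ has type $c_{p,q}$ on $F_{p,q}$.
\end{Lem}

\begin{proof}
Place the positive strings of $L$ in the north and the negative strings in the south. Substituting tangles for the two groups of strings defines a linear map $\Phi:H_p\otimes H_q\to\Sk$. Let $\beta=\theta_p\otimes\theta_q^{-1}$. By $(*)$, $G^jL=\Phi(\beta^j)$, so $f(G)L=\Phi(f(\beta))$ for every polynomial $f$. The element $\beta$ is independent of $L$, and it has type $c_{p,q}$ by Lemmas 2.2 and 2.3.
\end{proof}

Let $W_{p,q}$ be the image of $F_{p,q}$ in $\Sk/F_{p-1,q-1}$. Then $G$ induces an automorphism of $W_{p,q}$.

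\begin{Lem}
If $p\geq1$, then $G$ has type $x^{2q-1}v\,c_{p-1,q}$ on $W_{p,q}$.
\end{Lem}

\begin{proof}
This time place one positive string $\ell$ in the south, beside the $q$ negative strings. Leaving $\ell$ straight, and substituting tangles for the $p-1$ northern strings and for the $q$ negative strings, defines a linear map $\Phi:H_{p-1}\otimes H_q\to\Sk$.

In the diagram of the $j$ left-handed twists of $(*)$, the string $\ell$ passes $jq$ times under a negative string. These crossings are positive, because the two strings run in opposite directions. Switch them one at a time, using $L_+=x^2L_-+xzL_0$. In each smoothing $L_0$ the two strings turn back, so the sphere through that crossing meets $L_0$ only $p-1$ times positively and $q-1$ times negatively. Modulo $F_{p-1,q-1}$, each switch therefore just contributes a factor $x^2$.

After the switches, $\ell$ lies above the negative strings, which still form $\theta_q^{-j}$. It can be pulled straight, and its $j$ negative curls contribute $(x^{-1}v)^j$. Thus
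$$G^jL\equiv\Phi(\beta^j)\pmod{F_{p-1,q-1}},\qquad\text{where }\beta=x^{2q-1}v\;\theta_{p-1}\otimes\theta_q^{-1}.$$
This $\beta$ has type $x^{2q-1}v\,c_{p-1,q}$, and we conclude as in Lemma 3.1.
\end{proof}

\subsection{Comparison of the types}

\begin{proof}[Proof of Theorem 1]
Let $p\ge1$ and $q\ge0$. On $W_{p,q}$ the automorphism $G$ has each of the three types
$$c_{p,q},\qquad c_{p+1,q+1}=x^{2(p-q)}c_{p,q},\qquad x^{2q-1}v\,c_{p-1,q}=v^2x^{-2(p-q)}c_{p,q}.$$
The first comes from Lemma 3.1, the second from Lemma 3.1 and the inclusion in (3.1), and the third from Lemma 3.2. The product of the last two, divided by the square of the first, is $v^2$. By Lemma 2.2, the identity map
$$1=G\cdot G\cdot G^{-1}\cdot G^{-1}$$
of $W_{p,q}$ therefore has type $v^2$. This means that, for some integers $m_i$,
\begin{equation}
\prod_i(1-v^2s^{2m_i})\,F_{p,q}\subset F_{p-1,q-1}. \tag{3.2}
\end{equation}
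Each factor is a unit times $s^{-2m_i}-v^2$.

Reversing the orientation of all links is an automorphism of $\Sk$ which exchanges $F_{p,q}$ and $F_{q,p}$. So an inclusion (3.2) holds whenever $p+q>0$. Applying these inclusions repeatedly, we carry any $F_{p,q}$ into $F_{0,0}=\langle\phi\rangle$ if $p=q$, and into $0$ otherwise. Every element of $\Sk$ is a finite sum of elements of the $F_{p,q}$, so the theorem follows.
\end{proof}

\section{Proof of Theorem 2}

Let $U$ be a tangle in $[t,t']\times S^2$, with framed end points $X$ on $\Sigma_t$ and $X'$ on $\Sigma_{t'}$. Gluing this shell to a ball along $\Sigma_t$ gives a larger ball. Thus $U$ defines a linear map
$$Z(U):S(B^3,X)\to S(B^3,X').$$
The map $Z(U)$ depends only on the isotopy class of $U$ relative to the boundary, these maps satisfy (1.1)--(1.3), and stacking tangles corresponds to composing maps.

Given a link $L$ in $S^1\times S^2$, choose a sphere $\Sigma_t$ transverse to it. The framing of $L$, projected along $L$, frames the intersection points. Cutting along $\Sigma_t$ gives a tangle $L_t$ with the same framed points at its two ends. Define
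$$\tau(L)=\tr Z(L_t)\in k.$$
The trace exists because $S(B^3,X)$ is free of finite rank, by Proposition 2.1.

\begin{Lem}
$\tau(L)$ depends only on the isotopy class of $L$.
\end{Lem}

\begin{proof}
Two transverse spheres cut $L$ into tangles $U$ and $U'$. The two resulting values of $\tau(L)$ are $\tr(Z(U)Z(U'))$ and $\tr(Z(U')Z(U))$, which are equal. So the choice of $t$ is immaterial.

Let $L^r$, $0\le r\le1$, be a smooth isotopy of framed links. Fix $r_0$, and choose $\Sigma_t$ transverse to $L^{r_0}$. It remains transverse to $L^r$ for $r$ near $r_0$. As the parameter runs from $r_0$ to such an $r$, the framed intersection points sweep out a framed braid in a shell. Up to isotopy relative to the boundary, $L^r_t$ is the conjugate of $L^{r_0}_t$ by this braid. Hence $Z(L^r_t)$ and $Z(L^{r_0}_t)$ have the same trace. So $\tau(L^r)$ is locally constant in $r$, and therefore constant.
\end{proof}

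\begin{proof}[Proof of Theorem 2]
Each of the relations (1.1)--(1.3) takes place in a ball. After shrinking the ball by an ambient isotopy, we can choose a sphere $\Sigma_t$ which misses it and is transverse to the links involved. The relation then holds among the maps $Z(L_t)$, and hence among their traces. So $\tau$ extends to a linear map $\Sk\to k$. Finally, $\tau(\phi)$ is the trace of the identity map of $S(B^3)\cong k$, which is $1$.
\end{proof}

\end{document}
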